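\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[String links up to $2n$-moves and link-homotopy]{A short proof of the classification of string links\\ up to $2n$-moves and link-homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miyazawa, Wada and Yasuhara proved that Milnor link-homotopy invariants modulo $n$ classify string links up to $2n$-moves and link-homotopy.
We give a short, elementary proof that uses neither claspers nor Milnor's algorithm.
The link-homotopy classification of Habegger and Lin is not assumed, and is recovered as the case $n=0$.
\end{abstract}

\maketitle

\section{Introduction}
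J.~Milnor~\cite{M54,M57} extracted higher-order linking numbers from the longitudes of a link, and used them to study {\em link-homotopy}, under which each component may pass through itself but not through the others.
For a string link $\sigma$, these numbers are integer invariants $\mu_{\sigma}(I)$, indexed by sequences $I$ of components.
N.~Habegger and X.-S.~Lin~\cite{HL} showed that those with no repeated index determine $\sigma$ up to link-homotopy.

A {\em $2n$-move} inserts or deletes $n$ full twists between two adjacent strands, which may have any orientations and lie on any components.
H.~A.~Miyazawa, K.~Wada and A.~Yasuhara found that allowing this move amounts exactly to reducing the invariants modulo $n$.
The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{MWY} for $n>0$, \cite{HL} for $n=0$}]\label{th-main}
Let $n\geq0$ be an integer.
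For $m$-component string links $\sigma$ and $\sigma'$, the following are equivalent.
\begin{enumerate}
\item $\sigma$ and $\sigma'$ are $(2n+{\rm lh})$-equivalent.
\item $\mu_{\sigma}(I)\equiv\mu_{\sigma'}(I)\pmod{n}$ for every non-repeated sequence $I$.
\end{enumerate}
\end{theorem}

\noindent
Condition (1) means that a finite sequence of $2n$-moves, self-crossing changes and ambient isotopies takes $\sigma$ to $\sigma'$.
A $0$-move does nothing, and congruence modulo $0$ is equality.
The proof also gives the number of classes.

\begin{corollary}[{\cite[Corollary 1.2]{MWY}}]\label{cor-group}
For $n>0$, stacking makes the $(2n+{\rm lh})$-equivalence classes of $m$-component string links into a group of order $n^{s_m}$, where $s_{m}=\sum_{r=2}^{m}(r-2)!\binom{m}{r}$.
This group has a generating set consisting of elements of order $n$.
\end{corollary}

In~\cite{MWY}, the implication (1)$\Rightarrow$(2) is proved by quoting link-homotopy invariance, reducing to parallel strands on distinct components, and following Magnus expansions inductively through Milnor's algorithm.
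The converse uses K.~Habiro's clasper calculus~\cite{H} and the link-homotopy normal form of~\cite[Theorem 4.3]{Y}, which already contains the Habegger--Lin classification.
The welded analogues in~\cite{MWY2} are treated similarly, with arrow calculus in place of claspers.

None of these tools is needed here.
Apart from the Wirtinger presentation and general position, we quote only the isomorphism~\eqref{eq-Stallings} on which the definition of $\mu_{\sigma}(I)$ rests.
Both implications come from working in groups in which the normal closure of each meridian is abelian and killed by $n$.
For (1)$\Rightarrow$(2), this property lets a coloring of a diagram extend across a $2n$-move, by one formula that covers all cases.
For (2)$\Rightarrow$(1), we regard the last component as a word in a free group.
Its Milnor invariants modulo $n$ determine this word up to two kinds of relators.
One kind is realized by a $2n$-move, and the other by link-homotopy.

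Several of the ideas are classical, although we prove what we use.
Removing one component at a time is the method of Milnor~\cite{M54} and of Habegger and Lin~\cite{HL}, and Lemma~\ref{lem-braid} is in~\cite{HL}.
Lemma~\ref{lem-relators}~(2) goes back to~\cite{M54}; see also~\cite{G}.
Lemma~\ref{lem-key} adapts to $\Z/n\Z$ Milnor's analysis of the reduced free group~\cite{M54}, of which~\cite{D} gives a recent account.
The groups in that lemma and their expansions also occur in homotopy theory~\cite{C,GW}, and we claim no novelty for its statement.
For Milnor invariants in terms of colorings, see~\cite{ABMW,Ysurvey}.
The contribution of this note is the local argument of Section~\ref{sec-coloring}, together with the direct reduction of the converse to Lemma~\ref{lem-key}.

\section{Preliminaries}
In this section, we fix notation and collect the invariants of each component into a single polynomial.
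Throughout, $n\geq0$ is fixed, $\sim$ denotes $(2n+{\rm lh})$-equivalence, and $[a,b]=a^{-1}b^{-1}ab$.

\subsection{String links and their groups}
Fix interior points $x_1,\ldots,x_m$ of the disk $\mathbb{D}^2$, in order along a diameter.
An {\em $m$-component string link} $\sigma$ consists of $m$ disjoint properly embedded arcs in $\mathbb{D}^2\times[0,1]$, the $i$th oriented from $(x_i,0)$ to $(x_i,1)$.
It is a {\em pure braid} if the height increases along each arc.
Isotopies fix the boundary of the cylinder.

Let $G(\sigma)$ be the fundamental group of the complement of $\sigma$.
It contains the standard meridians $\alpha_1,\ldots,\alpha_m$ in the bottom disk and the preferred longitudes $l_1,\ldots,l_m$.
The latter are zero-framed parallels of the components, closed up by fixed paths in the boundary.
Let $F_m$ be the free group on $\alpha_1,\ldots,\alpha_m$, and let $\Gamma_q$ denote the $q$th term of the lower central series.
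By Stallings' theorem~\cite{S} (see~\cite{HL}), the natural map is an isomorphism
\begin{equation}\label{eq-Stallings}
F_m/\Gamma_qF_m\ \cong\ G(\sigma)/\Gamma_qG(\sigma)
\end{equation}
for every $q$.
In particular, a homomorphism from $G(\sigma)$ to a nilpotent group is determined by its values on the $\alpha_i$.

To define $\mu_{\sigma}(j_1\ldots j_ri)$, take $q>r$ and use~\eqref{eq-Stallings} to write $l_i$ as a word in the $\alpha_j$.
Substitute $1+X_j$ for $\alpha_j$, expand as a power series in non-commuting variables, and take the coefficient of $X_{j_1}\cdots X_{j_r}$.
By convention, $\mu_{\sigma}(i)=0$.

\subsection{Milnor invariants modulo $n$}
Let $\Lambda_m$ be the ring of polynomials over $\Z/n\Z$ in non-commuting variables $X_1,\ldots,X_m$, modulo all monomials in which a variable is repeated.
The remaining monomials form a basis.
Let $J_i$ be the two-sided ideal generated by $X_i$, and put
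\[
J=J_1+\cdots+J_m,\qquad U_m=1+J,\qquad M_i=1+J_i.
\]
Since $J^{m+1}=0$, the set $U_m$ is a group with $\Gamma_{m+1}U_m=1$.
The subgroup $M_i$ is the kernel of the substitution $X_i=0$.
Since $J_i^2=0$, we have $(1+P)(1+Q)=1+P+Q$ for $P,Q\in J_i$.
Thus
\begin{equation}\label{eq-abelian}
\text{$M_i$ is an abelian normal subgroup of $U_m$, and $u^n=1$ for all $u\in M_i$.}
\end{equation}

Define $E:F_m\to U_m$ by $E(\alpha_i)=1+X_i$.
By~\eqref{eq-Stallings}, there is a unique homomorphism $\rho_{\sigma}:G(\sigma)\to U_m$ with $\rho_{\sigma}(\alpha_i)=1+X_i$ for all $i$.
Put
\[
L_i(\sigma)=\rho_{\sigma}(l_i)|_{X_i=0}=1+\sum\mu_{\sigma}(j_1\ldots j_ri)X_{j_1}\cdots X_{j_r},
\]
where the sum is over the non-repeated sequences $j_1\ldots j_ri$ with $r\geq1$.
Condition~(2) of Theorem~\ref{th-main} says precisely that $L_i(\sigma)=L_i(\sigma')$ for all $i$.

\section{Colorings and $2n$-moves}\label{sec-coloring}
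In this section, we prove the implication (1)$\Rightarrow$(2).

\begin{theorem}\label{th-invariance}
If $\sigma\sim\sigma'$, then $L_i(\sigma)=L_i(\sigma')$ for all $i$.
\end{theorem}

A {\em coloring} of a diagram of $\sigma$ labels its arcs by elements of $U_m$, subject to two rules.
The initial arc of the $i$th component has label $1+X_i$.
When an arc labeled $a$ passes under an arc labeled $b$ at a crossing of sign $\e$, it continues with label $b^{-\e}ab^{\e}$.
By the Wirtinger presentation and the uniqueness of $\rho_{\sigma}$, each diagram has exactly one coloring, namely the one given by $\rho_{\sigma}$.
The labels on the $i$th component lie in $M_i$.
Modulo $M_i$, the element $L_i(\sigma)$ is the ordered product of the factors $b^{\e}$ at the undercrossings of that component, because the framing correction lies in $M_i$.

\begin{proof}[Proof of Theorem~$\ref{th-invariance}$]
At a self-crossing of the $i$th component, all labels lie in the abelian group $M_i$, so neither strand changes its label.
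The same labels therefore color the diagram with that crossing changed.
The factor at this crossing lies in $M_i$ both before and after the change, so $L_1,\ldots,L_m$ are unchanged.

Now take two adjacent strands labeled $a\in M_i$ and $b\in M_j$, on the $i$th and $j$th components (possibly $i=j$), and insert $n$ full twists.
Whatever the orientations, the new crossings have a common sign $\e$, and each strand passes $n$ times under the other.
Label the successive arcs of the two strands, each in the order of its own orientation, by
\[
a_t=b^{-\e t}ab^{\e t}\quad\text{and}\quad b_t=a^{-\e t}ba^{\e t}\qquad(0\leq t\leq n).
\]
Every $b_s$ is congruent to $b$ modulo $M_i$.
Since $M_i$ is abelian, $b_s$ and $b$ act on it in the same way by conjugation, and so $b_s^{-\e}a_{t-1}b_s^{\e}=a_t$ for all $s$ and all $t\geq1$.
Thus the crossing rule holds along the first strand, and by symmetry along the second.
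By~\eqref{eq-abelian} we have $a_n=a$ and $b_n=b$.
Hence, keeping all labels outside the twists, we obtain the coloring of the new diagram.

The $n$ new factors along the first strand have product congruent to $b^{\e n}=1$ modulo $M_i$.
Those along the second have product congruent to $a^{\e n}=1$ modulo $M_j$.
So $L_1,\ldots,L_m$ are again unchanged.
\end{proof}

\section{The last component}
In this section, we treat the last component of a string link as an element of the group of the other components.

\subsection{Notation}
Write an $m$-component string link as $\sigma=\tau\cup K$, where $K$ is the $m$th component.
Let $\iota:G(\sigma)\to G(\tau)$ be induced by inclusion.
We say that $K$ {\em represents} $g=\iota(l_m)$, which is the class of $K$ closed up by the fixed boundary paths.
Every $g\in G(\tau)$ is represented by some arc.
Two arcs representing $g$ are homotopic in the complement of $\tau$ with their ends fixed, so by general position they differ by isotopies and self-crossing changes.
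Thus $\tau$ and $g$ determine $\sigma$ up to link-homotopy, and we write $\sigma=\tau[g]$.

The homomorphisms $\rho_{\sigma}|_{X_m=0}$ and $\rho_{\tau}\circ\iota$ from $G(\sigma)$ to $U_{m-1}$ agree on every $\alpha_i$, and are therefore equal.
Evaluating them on the longitudes gives
\begin{equation}\label{eq-last}
L_m(\tau[g])=\rho_{\tau}(g),\qquad L_i(\tau[g])|_{X_m=0}=L_i(\tau)\quad(i<m).
\end{equation}

\subsection{Three geometric lemmas}

\begin{lemma}\label{lem-extend}
If $\tau\sim\tau'$, then for every $K$ there is an arc $K'$ with $\tau\cup K\sim\tau'\cup K'$.
\end{lemma}

\begin{proof}
An ambient isotopy of $\tau$ carries $K$ along.
Up to isotopy, a crossing change or a $2n$-move is an insertion of full twists between two strands, since twists can be deleted by inserting opposite ones beside them.
The move can therefore be made in an arbitrarily thin neighborhood of an arc joining the two strands.
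After a small perturbation, $K$ misses this arc, and the move applies to $\tau\cup K$.
\end{proof}

\begin{lemma}[{cf.~\cite{HL}}]\label{lem-braid}
Every string link is $(2n+{\rm lh})$-equivalent to a pure braid.
The group of a pure braid is free on the meridians $\alpha_i$.
\end{lemma}

\begin{proof}
A height-preserving diffeomorphism identifies the complement of a pure braid with the product of the punctured bottom disk and $[0,1]$.
This gives the second assertion.
For the first, we use induction on the number of components, starting from the empty string link.
By Lemma~\ref{lem-extend}, we may assume that the string link is $\beta\cup K$ with $\beta$ a pure braid.
In product coordinates on the complement of $\beta$, the arc $K$ is a path $s\mapsto(k(s),h(s))$, $0\leq s\leq1$.
It is homotopic with fixed ends to $s\mapsto(k(s),s)$, which forms a pure braid with $\beta$.
\end{proof}

\begin{lemma}\label{lem-relators}
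Let $g\in G(\tau)$, and let $a,b\in G(\tau)$ be conjugates of the same meridian $\alpha_i$.
Then
\begin{enumerate}
\item $\tau[a^ng]\sim\tau[g]$, and
\item $\tau[\,[a,b]g\,]\sim\tau[g]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Move the base point along the fixed boundary path to $p=(x_m,0)$.
A conjugate of $\alpha_i$ is represented by a loop that follows a {\em tail} from $p$ to the $i$th component, circles that component once, and returns along the tail.
We take the tails of $a$ and $b$ to be embedded, and disjoint except at $p$.

(1) Let $K$ represent $g$.
Push a finger of $K$ from near $p$ along the tail of $a$, until its tip lies alongside the $i$th component.
The arc still represents $g$.
Now apply a $2n$-move that winds the tip $n$ times around that component, in the direction of $a$.
This leaves $\tau$ unchanged, and the new arc represents $a^ng$.

(2) Pull two short pieces of the $i$th component back along the tails, so that they form a negative crossing in a small ball $B$ near $p$, with $a$ and $b$ the Wirtinger meridians at the incoming ends of the overpass and the underpass, respectively.
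(The two pieces and the two tails form a tree, so an ambient isotopy can put them in this position.)
Let $a'$ be the Wirtinger meridian at the outgoing end of the overpass.
Draw these three meridians as loops outside $B$, and consider the loop
\[
c=(a')^{-1}b^{-1}ab.
\]
Let $\tau^*$ be obtained from $\tau$ by changing the crossing in $B$.
The Wirtinger relations give $a'=a$ in $G(\tau)$ and $a'=b^{-1}ab$ in $G(\tau^*)$.
Hence $c=[a,b]$ in $G(\tau)$, while $c=1$ in $G(\tau^*)$.

As in Lemma~\ref{lem-extend}, we can choose an arc $K$ that represents $g$ and misses $B$.
Let $K'$ be an arc outside $B$ that first runs around $c$ and then follows $K$.
It represents $[a,b]g$ in $G(\tau)$, and it is homotopic to $K$ in the complement of $\tau^*$.
Therefore
\[
\tau\cup K\ \sim\ \tau^*\cup K\ \sim\ \tau^*\cup K'\ \sim\ \tau\cup K',
\]
where the first and last steps are self-crossing changes of the $i$th component.
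\end{proof}

\section{Proof of Theorem~\ref{th-main}}
It remains to see that the elements in Lemma~\ref{lem-relators} generate the kernel of $E$.

Let $H_k$ be the subgroup of $F_k$ generated by all $a^n$ and $[a,b]$, where $a$ and $b$ are conjugates of the same generator $\alpha_i$ $(1\leq i\leq k)$.
This generating set is closed under conjugation, so $H_k$ is normal.
Put $R_k=F_k/H_k$.
By~\eqref{eq-abelian}, $E$ induces a homomorphism $R_k\to U_k$, which we also call $E$.

\begin{lemma}[{cf.~\cite{M54,C,GW}}]\label{lem-key}
The homomorphism $E:R_k\to U_k$ is injective.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial.
Let $N_i$ be the normal closure of $\alpha_i$ in $R_k$.
By the definition of $R_k$, it is an abelian group killed by $n$.
For $i<k$, let $X_i$ act on $N_k$ by the endomorphism
\[
u\cdot X_i=u^{-1}(\alpha_i^{-1}u\alpha_i).
\]
Its image lies in $N_k\cap N_i$.
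This subgroup is normal, so every $X_j$ preserves it, and $X_i$ kills it because $N_i$ is abelian.
Hence every monomial with a repeated variable acts as zero, and $N_k$ is a right $\Lambda_{k-1}$-module.
Conjugation by $\alpha_i$ is the action of $1+X_i$, so $w^{-1}uw=u\cdot E(w)$ for $w\in F_{k-1}$.

Suppose that $g\in R_k$ and $E(g)=1$.
Setting $X_k=0$ and applying the induction hypothesis to $R_k/N_k=R_{k-1}$, we find that $g\in N_k$.
Since conjugation by $\alpha_k$ is trivial on $N_k$, there are $w_t\in F_{k-1}$ and $e_t\in\Z$ such that
\begin{equation}\label{eq-module}
g=\prod_t w_t^{-1}\alpha_k^{e_t}w_t=\alpha_k\cdot P,\qquad\text{where } P=\sum_t e_tE(w_t)\in\Lambda_{k-1}.
\end{equation}
Since $J_k^2=0$, we have
\begin{equation}\label{eq-read}
\begin{split}
E(g)&=1+\sum_t e_tE(w_t)^{-1}X_kE(w_t)\\
&=1+X_kP+(\text{terms beginning with some $X_i$, $i<k$}).
\end{split}
\end{equation}
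Thus $E(g)=1$ forces $P=0$, and then $g=1$ by~\eqref{eq-module}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th-main}$]
Theorem~\ref{th-invariance} gives (1)$\Rightarrow$(2).
We prove the converse by induction on $m$, the case $m=0$ being trivial.
Suppose that $L_i(\sigma)=L_i(\sigma')$ for all $i$, and let $\tau$ and $\tau'$ be obtained from $\sigma$ and $\sigma'$ by deleting the last components.
By~\eqref{eq-last} and the induction hypothesis, $\tau\sim\tau'$.
By Lemma~\ref{lem-braid}, both are equivalent to one pure braid $\beta$, for which $G(\beta)=F_{m-1}$ and $\rho_{\beta}=E$.
Lemma~\ref{lem-extend} then gives $g,g'\in F_{m-1}$ with
\[
\sigma\sim\beta[g]\quad\text{and}\quad\sigma'\sim\beta[g'].
\]
By~\eqref{eq-last} and Theorem~\ref{th-invariance},
\[
E(g)=L_m(\sigma)=L_m(\sigma')=E(g').
\]
Hence $g'g^{-1}\in H_{m-1}$ by Lemma~\ref{lem-key}.
That is, $g'$ is obtained from $g$ by successive left multiplications by elements $a^n$ and $[a,b]$ as in Lemma~\ref{lem-relators}, and by their inverses.
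That lemma gives $\beta[g]\sim\beta[g']$, and so $\sigma\sim\sigma'$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor-group}$]
By Lemma~\ref{lem-braid}, the monoid of classes is a quotient of the pure braid group, and hence is a group.
Each standard generator of the pure braid group is conjugate, as a braid, to a full twist of two strands.
Its $n$th power is undone by one $2n$-move, and the linking number modulo $n$ shows that its order is exactly $n$.

Deleting the last component maps the classes with $m$ components onto those with $m-1$ components.
By the preceding proof, the fiber over a pure braid $\beta$ consists of the classes of the $\beta[g]$, and $\beta[g]\sim\beta[g']$ exactly when $g=g'$ in $R_{m-1}$.
The group therefore has order $\prod_{i=1}^{m}|R_{i-1}|$.

The elements $E(w)$ with $w\in F_{k-1}$ span $\Lambda_{k-1}$.
So~\eqref{eq-module} and~\eqref{eq-read}, which hold for every $g\in N_k$, show that $P\mapsto\alpha_k\cdot P$ is a bijection $\Lambda_{k-1}\to N_k$.
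Hence $|R_k|=|\Lambda_{k-1}|\,|R_{k-1}|$, and the order of the group is $\prod_{1\leq k<i\leq m}|\Lambda_{k-1}|$.
This equals $n^s$, where $s$ counts the non-repeated sequences $j_1\ldots j_{r-2}ki$ with $j_1,\ldots,j_{r-2}<k<i\leq m$.
Each subset of $\{1,\ldots,m\}$ with $r\geq2$ elements gives $(r-2)!$ such sequences, so $s=s_m$.
\end{proof}

\end{document}
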